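# Deciding the Existence of Uniform Interpolants beyond $\mathcal{ALC}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *uniform interpolant* of an ontology is a finite ontology over a chosen signature that has the same consequences in that signature. Lutz and Wolter showed in 2011 that its existence is 2ExpTime-complete for $\mathcal{ALC}$. We investigate the extensions of $\mathcal{ALC}$ with role inclusions, inverse roles and number restrictions, for which decidability has remained open. We show that the problem is 2ExpTime-complete for $\mathcal{ALCH}$, $\mathcal{ALCI}$, $\mathcal{ALCQ}$, $\mathcal{ALCHI}$ and $\mathcal{ALCQI}$, and that uniform interpolants can be computed when they exist. For $\mathcal{ALCH}$, this holds even though their size can be non-elementary.

## 1 Introduction

Removing symbols from an ontology, while keeping what it says about the others, is known as *forgetting*. The result is called a *uniform interpolant*, and it is used to reuse, summarise and partially hide ontologies [10]. A uniform interpolant need not exist, since the consequences to be kept may have no finite axiomatisation.

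Deciding existence is ExpTime-complete for the description logic (DL) $\mathcal{EL}$ [13] and 2ExpTime-complete for $\mathcal{ALC}$ [15]. However, practical forgetting methods also handle more expressive DLs [11], and, to our knowledge, decidability has not been established for any of the standard extensions of $\mathcal{ALC}$. Role inclusions pose a particular difficulty. For example, consider the ontology
$$\mathsf{Chair}\sqsubseteq\exists\mathsf{chairs}.E,\qquad \mathsf{chairs}\sqsubseteq\mathsf{attends},\qquad \mathsf{chairs}\sqsubseteq\mathsf{organises},$$
from which we forget $\mathsf{chairs}$. It entails $\mathsf{Chair}\sqcap\forall\mathsf{attends}.C\sqsubseteq\exists\mathsf{organises}.C$ for every concept $C$. Thus a chair must have two successors that are *bisimilar*, a condition that tree automata cannot check. For $E=\top$, there is no uniform interpolant. For $E=\lnot\mathsf{Chair}\sqcap\forall\mathsf{attends}.\bot\sqcap\forall\mathsf{organises}.\bot$, the concept $E$ describes a unique object up to bisimilarity, and
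$$\mathsf{Chair}\sqsubseteq\exists\mathsf{attends}.E\sqcap\exists\mathsf{organises}.E$$
is a uniform interpolant in $\mathcal{ALCH}$. With inverse roles, there is again none.

In this work, we show that uniform interpolant existence is 2ExpTime-complete for $\mathcal{ALCH}$, $\mathcal{ALCI}$, $\mathcal{ALCQ}$, $\mathcal{ALCHI}$ and $\mathcal{ALCQI}$. These are all the extensions of $\mathcal{ALC}$ by the three features above that do not combine role inclusions with number restrictions. We do not settle that combination.

Without role inclusions, we characterise existence by a gluing property of trees, which we check with automata. With role inclusions, we first show that, if a uniform interpolant exists, then bisimilarity tests are needed only for finitely many uniquely describable objects. In $\mathcal{ALCHI}$, these objects all occur in the canonical model of the ontology. In $\mathcal{ALCH}$, there can be non-elementarily many of them, and we show that doubly exponentially many representatives suffice.

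## 2 Uniform Interpolants in Description Logics

### 2.1 Syntax and Semantics

Concepts are given by the grammar
$$C::=\top\mid A\mid\lnot C\mid C\sqcap C\mid(\geq n\ \rho.C),$$
where $A$ is a concept name, $\rho$ is a role, and $n\geq1$ is written in binary. In $\mathcal{ALC}$, roles are role names and $n=1$, and we write $\exists\rho.C$. An *ontology* is a finite set of concept inclusions (CIs). The letter $\mathcal I$ admits inverse roles, $\mathcal Q$ admits arbitrary $n$, and $\mathcal H$ admits role inclusions (RIs) $\rho\sqsubseteq\rho'$ in ontologies. The semantics is standard [2].

Throughout, $\mathcal L$ is $\mathcal{ALC}$ or one of the five DLs above. In these DLs, satisfiability is in ExpTime and is witnessed by tree-shaped models of finite degree. Those without $\mathcal Q$ have the finite model property.

Fix an $\mathcal L$ ontology $\mathcal O$ and a finite signature $\Sigma$. A *uniform interpolant* is an $\mathcal L(\Sigma)$ ontology that is entailed by $\mathcal O$ and entails every $\mathcal L(\Sigma)$ CI entailed by $\mathcal O$. We assume that $\mathcal O$ is satisfiable, since otherwise $\top\sqsubseteq\bot$ is one.

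Let $R$ be the set of $\mathcal L$ roles over $\Sigma$. Let $\sqsubseteq^*$ be the reflexive and transitive closure of the RIs of $\mathcal O$, closed under inverses in the presence of $\mathcal I$. We set
$$\Gamma(\rho)=\{r\in R\mid\rho\sqsubseteq^*r\}.$$
A *$\Sigma$-interpretation* interprets $\Sigma$ and satisfies $r\sqsubseteq s$ for all $r\in R$ and $s\in\Gamma(r)$. If $(d,e)$ is in $r\in R$, then $e$ is an *$r$-neighbour* of $d$. An interpretation is *locally finite* if every point has finitely many neighbours.

### 2.2 Basic Properties

**(1)** We write $d\equiv_ke$ if $d$ and $e$ satisfy the same $\mathcal L(\Sigma)$ concepts of role depth and numbers at most $k$. There are finitely many such concepts up to equivalence. Let $\mathcal O_k$ consist of the CIs between them that $\mathcal O$ entails, and of the RIs $r\sqsubseteq s$ with $r\in R$ and $s\in\Gamma(r)\setminus\{r\}$. A $\Sigma$-interpretation is a model of $\mathcal O_k$ iff each of its points is $\equiv_k$ to a point in a model of $\mathcal O$. We call it *consistent* if it is a model of every $\mathcal O_k$.

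A uniform interpolant is entailed by $\mathcal O_k$ for large $k$. This includes its RIs: if $\mathcal O\models r\sqsubseteq s$ and $s\notin\Gamma(r)$, then unravelling shows that $\mathcal O\models\exists r.\top\sqsubseteq\bot$. Hence a uniform interpolant exists iff, for some $k$, all models of $\mathcal O_k$ are consistent. In that case $\mathcal O_k$ is one.

**(2)** Let $\mathsf{cl}$ consist of the subconcepts of $\mathcal O$ and the concept names in $\Sigma$. The *type* of a point is the set of members of $\mathsf{cl}$ that it satisfies. Let $\mathsf{Tp}$ be the set of types realised in models of $\mathcal O$.

In the absence of $\mathcal Q$, we write $t\leadsto_\rho t'$ if the following hold whenever $\rho\sqsubseteq^*\rho'$:

- $\exists\rho'.C\in\mathsf{cl}$ and $C\in t'$ imply $\exists\rho'.C\in t$;
- $\exists\rho'^-.C\in\mathsf{cl}$ and $C\in t$ imply $\exists\rho'^-.C\in t'$.

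The *canonical model* $\mathcal C$ has domain $\mathsf{Tp}$, interprets $\rho$ by $\leadsto_\rho$, and interprets concept names by membership. It is a model of $\mathcal O$ in which each point $t$ has type $t$.

**(3)** A *$\Sigma$-tree* is a tree of finite degree whose nodes are labelled by sets of concept names in $\Sigma$, and whose edges are directed and labelled by roles in $R$. We regard it as a $\Sigma$-interpretation by putting every $r$-edge into all roles in $\Gamma(r)$. With $\mathcal I$, we identify an $r$-edge with the reverse $r^-$-edge. Without $\mathcal I$, we require that every node has at most one incoming edge. The ball $B_m(v)$ is the labelled subtree of nodes at undirected distance at most $m$ from $v$.

## 3 Bisimulations and Tree Automata

We first consider DLs without $\mathcal Q$. Two points are *bisimilar* if they are related by a bisimulation for the concept names in $\Sigma$ and the roles in $R$. Let $S(d)$ be the set of types of those points in models of $\mathcal O$ that are bisimilar to $d$.

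A *labelling* $\sigma$ assigns sets of types to the points of a $\Sigma$-interpretation so that, for all $t\in\sigma(d)$:

- **(a)** $t$ and $d$ agree on the concept names in $\Sigma$;
- **(b)** every $r$-neighbour $e$ of $d$ has some $t'\in\sigma(e)$ with $t\leadsto_rt'$;
- **(c)** for every $\exists\rho.C\in t$ with $\Gamma(\rho)\neq\emptyset$, there are a neighbour $e$ of $d$ and $t'\in\sigma(e)$ such that $C\in t'$, $t\leadsto_\rho t'$, and $d$ has an $r$-neighbour bisimilar to $e$ for every $r\in\Gamma(\rho)$.

A *typed tree* is a rooted tree of finite degree whose nodes carry types. Its edges are labelled by roles $\rho$ over the symbols of $\mathcal O$ and $\Sigma$ with $\Gamma(\rho)\ne\emptyset$, and respect $\leadsto_\rho$. Every $\exists\rho.C$ with $\Gamma(\rho)\neq\emptyset$ in the type of a node must be witnessed along a $\rho$-edge. Without $\mathcal I$, edges point away from the root. We obtain a $\Sigma$-interpretation by putting every $\rho$-edge into the roles in $\Gamma(\rho)$.

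**Lemma 1.** *Let $\mathcal L$ be without $\mathcal Q$, and let $I$ be a locally finite $\Sigma$-interpretation.*

1. *$S$ is the greatest labelling of $I$. Moreover, $t\in S(d)$ iff $d$ is bisimilar to the root of a typed tree with root type $t$.*
2. *For every point $d$ there is $k$ such that $e\equiv_kd$ implies $S(e)\subseteq S(d)$. Moreover, $I$ is consistent iff $S(d)\neq\emptyset$ for all $d$.*

We encode rooted trees of finite degree as binary trees, using first children and next siblings. A class of such trees is *recognisable* if we can construct, in exponential time, a two-way alternating parity automaton for its encodings. Recognisable classes are closed under Boolean operations.

We use Vardi's theorem [16]: such an automaton with $s$ states has an equivalent nondeterministic parity automaton with $2^{\mathrm{poly}(s)}$ states and $\mathrm{poly}(s)$ priorities. Emptiness of the latter is decidable in time polynomial in $2^{\mathrm{poly}(s)}$ and the alphabet size.

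**Lemma 2.** *Given a recognisable class of trees in which some nodes are marked, one can decide in double exponential time whether it is empty, and whether for every $m$ it contains a tree without marks at depth less than $m$. If the latter fails, it fails for some at most doubly exponential $m$.*

## 4 Existence of Uniform Interpolants

**Theorem 3.** *For each of $\mathcal{ALCH}$, $\mathcal{ALCI}$, $\mathcal{ALCQ}$, $\mathcal{ALCHI}$ and $\mathcal{ALCQI}$:*

1. *uniform interpolant existence is 2ExpTime-complete;*
2. *if a uniform interpolant exists, then $\mathcal O_k$ is one for some at most doubly exponential $k$. In particular, one can be computed.*

We treat $\mathcal{ALCI}$ as the case of $\mathcal{ALCHI}$ without RIs. The lemmas are proved in the appendix.

### 4.1 Upper Bound for $\mathcal{ALCQ}$ and $\mathcal{ALCQI}$

An *$m$-defect* consists of consistent $\Sigma$-trees $X_1$ and $X_2$ with a common edge between nodes $u$ and $v$ such that:

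- $B_m(u)\cup B_m(v)$ is the same in both trees;
- the tree formed by the $u$-side of $X_1$ and the $v$-side of $X_2$ is not consistent.

**Lemma 4.** *Let $\mathcal L$ be $\mathcal{ALCQ}$, $\mathcal{ALCQI}$ or $\mathcal{ALCHI}$. If $\mathcal O_k$ is a uniform interpolant, then there is no $k$-defect. If there is no $m$-defect, then $\mathcal O_k$ is a uniform interpolant for $k=\max(2m+2,\,N|\mathsf{Tp}|+1)$, where $N\geq1$ bounds the numbers in $\mathcal O$.*

Two trees that agree around an edge can be superimposed, with the nodes that they do not share marked. Lemma 2 then gives the following.

**Lemma 5.** *For these DLs, given an automaton witnessing that the consistent $\Sigma$-trees are recognisable, uniform interpolant existence is decidable in double exponential time, and Point (2) of Theorem 3 holds.*

**Lemma 6.** *For $\mathcal{ALCQ}$ and $\mathcal{ALCQI}$, the consistent $\Sigma$-trees are recognisable.*

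This proves Theorem 3, except for hardness, for these two DLs.

### 4.2 Upper Bound for $\mathcal{ALCHI}$

With RIs, Condition (c) contains a bisimilarity test. We compare it with a stronger condition that has none:

- **(c°)** for every $\exists\rho.C\in t$ with $\Gamma(\rho)\neq\emptyset$, there are $r\in R$ with $\Gamma(\rho)\subseteq\Gamma(r)$, an $r$-neighbour $e$ of $d$, and $t'\in\sigma(e)$ such that $C\in t'$ and $t\leadsto_\rho t'$.

Let $S^\circ_0(d)$ contain the types satisfying (a). Let $S^\circ_{n+1}(d)$ contain those satisfying (a), (b) and (c°) when $\sigma=S^\circ_n$ is used at the neighbours. These sets decrease with $n$, and $S^\circ_n(d)$ depends only on the $\equiv_n$-class of $d$. We call $d$ *dead* if $S^\circ_n(d)=\emptyset$ for some $n$, and *alien* if it is not bisimilar to any point of $\mathcal C$.

**Lemma 7.** *Let $\mathcal L=\mathcal{ALCHI}$.*

1. *If some typed tree has both a dead node and an alien node, then there is no uniform interpolant.*
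2. *Otherwise, a $\Sigma$-tree is consistent iff it has no dead node or has no alien node.*

In the example of Section 1, every chair is dead, and attaching a sufficiently long path to a chair produces an alien node. Thus Point (1) applies.

On trees of finite degree, not being dead and not being alien are defined by safety games. Their positions consist of a node and a bounded number of types and roles. Hence both properties, and their quantification over all nodes, are recognisable. So is the class of typed trees. We therefore test the hypothesis of Point (1) using Lemma 2. If it fails, the consistent $\Sigma$-trees are recognisable by Point (2), and Lemma 5 applies.

### 4.3 Upper Bound for $\mathcal{ALCH}$

Without inverse roles, uniform interpolants can have non-elementary size [8], and we do not construct an automaton for consistency. We work directly with *classes*, by which we mean bisimulation classes of points in finite $\Sigma$-interpretations.

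A *role set* is a non-empty $\Delta\subseteq R$ that contains $\Gamma(r)$ for all $r\in\Delta$. A class is determined by its set $a$ of concept names and a finite map $g$. This map sends each *child* $e$, that is, each class of a neighbour, to the role set of all $r$ that lead to $e$. We denote the class by $\langle a,g\rangle$, and call it an *extension over* any set containing its children.

For a set $Z$ of pairs $(T,\Delta)$, with $T\subseteq\mathsf{Tp}$ and $\Delta$ a role set, let $f(a,Z)$ be the set of types $t$ that agree with $a$ and satisfy:

- for all $(T,\Delta)\in Z$ and $r\in\Delta$, some $t'\in T$ has $t\leadsto_rt'$;
- for every $\exists\rho.C\in t$ with $\Gamma(\rho)\neq\emptyset$, there are $(T,\Delta)\in Z$ and $t'\in T$ with $\Gamma(\rho)\subseteq\Delta$, $C\in t'$ and $t\leadsto_\rho t'$.

By Lemma 1,
$$S(\langle a,g\rangle)=f(a,Z(g)),\qquad\text{where } Z(g)=\{(S(e),g(e))\mid e\in\operatorname{dom}g\}.$$
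We call $S(c)$ the *value* of $c$. Two properties of $f$ are immediate.

- **(F1)** Enlarging some $T$, or replacing $(T,\Delta)$ and $(T,\Delta')$ by $(T,\Delta\cup\Delta')$, can only enlarge $f(a,Z)$.
- **(F2)** If $(T,\Delta)\in Z$ and $\Delta'\subseteq\Delta$, then adding $(T,\Delta')$ does not change $f(a,Z)$.

Let $\mathcal D_0$ be the set of classes of points of $\mathcal C$. Let $\mathcal D_{i+1}$ be the set of extensions over $\mathcal D_i$ with non-empty value. These sets are finite and increasing, and we denote their union by $\mathcal D$. The *height* of $c\in\mathcal D$ is the least $i$ with $c\in\mathcal D_i$.

**Lemma 8.** *Every point in a model of $\mathcal O$ is $\equiv_n$ to a member of $\mathcal D_n$, for all $n$. Moreover, $\mathcal O_k$ is a uniform interpolant iff*

$(*_k)$ *every extension over $\mathcal D$ that is $\equiv_k$ to a member of $\mathcal D$ belongs to $\mathcal D$.*

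We now identify the classes on which bisimilarity tests are harmless. A class $c\in\mathcal D$ is *isolated at $k$* if no other member of $\mathcal D$ is $\equiv_k$ to it, and *isolated* if this holds for some $k$. Counting a class among its own descendants, we define:

- $\mathcal B$ as the set of members of $\mathcal D_0$ all of whose descendants are isolated;
- $\mathcal E$ as the set of members of $\mathcal D$ whose descendants in $\mathcal D_0$ all lie in $\mathcal B$.

A value is *abundant* if infinitely many members of $\mathcal E\setminus\mathcal B$ have it. The set $\mathcal K$ of *constants* consists of $\mathcal B$ and the members of $\mathcal E\setminus\mathcal B$ whose value is not abundant.

**Lemma 9.** *The set $\mathcal K$ is finite and closed under children. All constants are isolated at some $k_0$ that is at most doubly exponential. Every extension over $\mathcal E$ with non-empty value lies in $\mathcal E$.*

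We next evaluate classes while allowing bisimilarity tests on constants only. For an extension $c=\langle a,g\rangle$ over $\mathcal D$, set $G_0(c)=S(c)$ and
$$G_{n+1}(c)=f\big(a,\ Z(g|_{\mathcal K})\cup\{(G_n(e),\Gamma(r))\mid e\in\operatorname{dom}g\setminus\mathcal K,\ r\in g(e)\}\big).$$
By (F1), these sets decrease. Their limit $G(c)\subseteq S(c)$ satisfies the same recursion. Let $V=\{G(c)\mid c\in\mathcal D\setminus\mathcal K\}$.

**Lemma 10.** *If a uniform interpolant exists, then $\emptyset\notin V$.*

Assume now that $\emptyset\notin V$. A *step over* $P\subseteq V\times V$ consists of a set $a$ of concept names, a map $g$ from some constants to role sets, and a set $W\subseteq P\times R$. Its *result* is $(T_1,T_2)$, where
$$T_i=f\big(a,\ Z(g)\cup\{(U_i,\Gamma(r))\mid(U_1,U_2,r)\in W\}\big).$$
Let $P_0=V\times V$. Let $P_{m+1}$ consist of the pairs $(T,T)$ with $T\in V$, together with the results of steps over $P_m$ in which $W$, $T_1$ and $T_2$ are non-empty.

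**Lemma 11.** *Assume $\emptyset\notin V$. The sets $P_m$ decrease, and so stabilise at $P=P_{|V|^2}$. If some step over $P$ has a result $(T,\emptyset)$ with $T\neq\emptyset$, then there is no uniform interpolant. Otherwise, $\mathcal O_k$ is one for $k=k_0+|V|^2+1$.*

**Lemma 12.** *The set $V$ can be computed, and the test of Lemma 11 performed, in double exponential time.*

Lemmas 9–12 prove Theorem 3, except for hardness, for $\mathcal{ALCH}$.

### 4.4 Lower Bound

A single reduction covers all five DLs and completes the proof of Theorem 3.

**Lemma 13.** *Uniform interpolant existence is 2ExpTime-hard for each of the five DLs.*

## 5 Related Work

The closest work is that of Lutz and Wolter [15]. From it we take the approximations $\mathcal O_k$, the sets $S(d)$, and the idea of pumping pairs of such sets. Lemma 8 adapts their characterisation for $\mathcal{ALC}$. Their pumping argument replaces subtrees independently, which Condition (c) forbids. The recent survey [10] reports complexity results for the existence problem for $\mathcal{EL}$ and $\mathcal{ALC}$.

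Conservative extensions ask whether a *given* subontology is a uniform interpolant. They are 2ExpTime-complete for $\mathcal{ALC}$ [6], $\mathcal{ALCQI}$ [14] and the two-variable guarded fragment [9]. Our lower bound combines the error-guessing technique of [6] with the infinite-path gadget of [15].

The existence of Craig interpolants and explicit definitions under RIs is decided in [1] using sets of types realised in bisimilar points. Those problems concern one given consequence, whereas ours concerns all consequences at once. The non-elementary size of uniform interpolants in $\mathcal{ALCH}$ is due to Jung, Kołodziejski and Wolter [8].

Finally, Lemma 4 is a tree version of the gluing characterisation of shifts of finite type [12]. Keeping boundedly many distinct representatives per value, as in Lemma 12, goes back to Bogaert and Tison's automata with equality tests between siblings [3]. The regularity problem for those automata, on finite ranked trees, is studied in [4].

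## 6 Discussion

We have shown that role inclusions, inverse roles and number restrictions do not increase the complexity of uniform interpolant existence, provided that the first and the last are not combined. For $\mathcal{ALCHQ}$ and $\mathcal{ALCHIQ}$, a further obstacle appears. The ontology $\{A\sqsubseteq\forall r.B\sqcap\exists s.\lnot B,\ r\sqsubseteq s\}$ entails
$$A\sqcap(\geq n\ r.\top)\sqsubseteq(\geq n{+}1\ s.\top)$$
for all $n$. Forgetting $B$ thus fails because of unbounded numbers, already at role depth one. We leave these DLs open, and we have not considered nominals or transitive roles.

## Appendix

### Proofs for Section 3

**Proof of Lemma 1.** (1) Let $t\in S(d)$ be witnessed by a point $j$ of a model of $\mathcal O$. The types of the neighbours of $j$ witness (b) and (c). So $S$ is a labelling.

Now let $\sigma$ be any labelling and $t\in\sigma(d)$. Build a typed tree from $(d,t)$, giving each node an $r$-child $(e,t')$ for every instance of (b) and a $\rho$-child $(e,t')$ for every instance of (c). Relating each node $(e,t')$ to the points bisimilar to $e$ yields a bisimulation. For $\rho$-edges, this uses the last clause of (c), which also gives the required condition for the inverse direction.

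Finally, any typed tree extends to a model of $\mathcal O$. Put every $\rho$-edge into all super-roles of $\rho$, and interpret concept names according to types. Witness each $\exists\rho.C$ with $\Gamma(\rho)=\emptyset$ by a $\rho$-edge into a copy of $\mathcal C$. These last edges are invisible in $\Sigma$. By induction on concepts, every node realises its type. Hence $\sigma(d)\subseteq S(d)$, and both statements follow.

(2) Suppose that, for every $k$, the type $t$ is realised in a model of $\mathcal O$ at a point $\equiv_kd$. By compactness, it is realised in an $\omega$-saturated model at a point satisfying the same $\mathcal L(\Sigma)$ concepts as $d$. As $I$ is locally finite, this point is bisimilar to $d$ [7], so $t\in S(d)$. There are finitely many types. Hence, for large $k$, all points $\equiv_kd$ in models of $\mathcal O$ have their type in $S(d)$. Both statements follow. ∎

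**Proof of Lemma 2.** Vardi's theorem gives a nondeterministic automaton of doubly exponential size, and the emptiness test. Let $Q_m$ be the set of its states that accept the encoding of some finite sequence of trees without marks at depth less than $m$. We compute $Q_0$ by emptiness tests.

The set $Q_{m+1}$ is the least set that contains:

- the states accepting the empty sequence;
- every state with a transition on an unmarked letter that sends a state of $Q_m$ to the first child and a state of $Q_{m+1}$ to the next sibling.

The sets $Q_m$ decrease, and each determines the next. So they stabilise after at most doubly exponentially many rounds. It remains to check whether the initial state is in the limit. ∎

### Proofs for Section 4.1

We first show that small balls can be extended to consistent trees.

**Claim A.** *Let $\mathcal L$ be $\mathcal{ALCQ}$, $\mathcal{ALCQI}$ or $\mathcal{ALCHI}$, and let $k\geq\max(2m,\,N|\mathsf{Tp}|+1)$. Every $\mathcal L(\Sigma)$ concept satisfiable w.r.t. $\mathcal O_k$ is satisfied in a $\Sigma$-tree $Y$ in which every ball $B_m(v)$ is also the ball of radius $m$ around $v$ in some consistent $\Sigma$-tree.*

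*Proof. With $\mathcal Q$.* Let $Y$ be any $\Sigma$-tree that is a model of $\mathcal O_k$ and satisfies the concept. The *cone* of a node $u$ is the set of nodes reachable from $u$ along roles in $R$, rooted at $u$. Take a tree-shaped model $J$ of $\mathcal O$, of finite degree and with one role per edge, whose root is $\equiv_ku$. Write $\equiv^i$ for agreement on concepts of role depth at most $i$ and numbers at most $k$.

We define a map $h$ from the cone, cut at depth $2m$, to $J$. It sends $u$ to the root and $r$-children to $r$-children, and satisfies $w\equiv^ih(w)$ for $w$ at depth $2m-i$.

Suppose that $h(w)$ is defined and $i\geq1$. Fix $r\in R$ and an $\equiv^{i-1}$-class $\theta$. The numbers of $r$-neighbours of $w$ and of $h(w)$ in $\theta$ are equal or both at least $k$. Their parents contribute equally to these numbers. So the numbers of $r$-children in $\theta$ are equal or both at least $N|\mathsf{Tp}|$.

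In the first case, we map these children bijectively. In the second, some type occurs at least $N$ times among these children of $h(w)$. For each type occurring there $n$ times, we send $\min(n,N)$ children of $w$ to children of that type. We send the remaining children of $w$ to a child of the frequent type.

Give every $w$ the type of $h(w)$. Attach to $w$ copies of the subtrees below $h(w)$: all of them if $w$ has depth $2m$, and otherwise those entered by roles outside $R$. For every role and type, $w$ and $h(w)$ now have equally many neighbours, up to the threshold $N$. So we obtain a model of $\mathcal O$, whose $\Sigma$-component is a consistent tree extending the cut cone.

With $\mathcal I$, we apply this to $u=v$. Without $\mathcal I$, we apply it to the topmost node $u$ of $B_m(v)$. This node lies on the boundary of the ball or has no parent in $Y$, so the ball is preserved.

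*For $\mathcal{ALCHI}$.* Let $J$ be a finite model of $\mathcal O$ realising all $\equiv_m$-classes realised in models of $\mathcal O$. Take a finite model of $\mathcal O_k$ satisfying the concept. Unravel it into $Y$, giving each node $|J|+1$ children along $r$-edges for every $r\in R$ and every $r$-neighbour of the point it represents. If we re-root $Y$ at any node $v$, at least $|J|$ children of each kind remain everywhere.

Choose $h(v)\equiv_mv$ in $J$. Suppose that $w\equiv_ih(w)$, where $w$ has depth $m-i$ and $i\geq1$. For each $r$ and each $\equiv_{i-1}$-class $\theta$, map the children of $w$ in $\theta$ along $r$-edges *onto* the $r$-neighbours of $h(w)$ in $\theta$. This is possible because both sets are empty or both are non-empty, and then the first has at least $|J|$ elements.

Below each $w$ at depth $m$, attach the $\Sigma$-unravelling of $J$ from $h(w)$. The map $h$ extends to a bisimulation between the resulting tree and $J$. So this tree is consistent. ∎

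**Proof of Lemma 4.** In the glued tree of a $k$-defect, every ball of radius $k$ is as in $X_1$ or as in $X_2$. So this tree is an inconsistent model of $\mathcal O_k$, which proves the first statement.

Now assume that there is no $m$-defect. Let $C$ be satisfiable w.r.t. $\mathcal O_k$, and take $Y$ from Claim A for radius $m+1$. We show that, for every finite connected set $F$ of nodes, the $(m+1)$-neighbourhood of $F$ in $Y$ is also its $(m+1)$-neighbourhood in some consistent tree. For singletons, this is Claim A.

Let $v\notin F$ be adjacent to $u\in F$, and let $X_1$ and $X_2$ be consistent trees for $F$ and $\{v\}$. Both agree with $Y$ on $B_m(u)\cup B_m(v)$. Hence gluing the $u$-side of $X_1$ to the $v$-side of $X_2$ gives a consistent tree. The neighbourhood of $F\cup\{v\}$ coincides with that of $F$ on the $u$-side and with that of $v$ on the $v$-side. This completes the induction.

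Thus every ball of $Y$ occurs in a consistent tree. So $C$ is satisfied in a consistent interpretation, and $\mathcal O\not\models C\sqsubseteq\bot$. It follows that $\mathcal O_k$ entails every $\mathcal L(\Sigma)$ CI entailed by $\mathcal O$. ∎

**Proof of Lemma 5.** Consider trees with root $u$ and a designated child $v$, both unmarked, in which other nodes may be marked 1 or 2. Descendants of a marked node carry the same mark. Let $X_1$ arise by deleting the nodes marked 2, and $X_2$ by deleting those marked 1. The glued tree arises by deleting the nodes marked 1 below $v$ and those marked 2 elsewhere.

An automaton can skip deleted nodes. So it is recognisable that $X_1$ and $X_2$ are consistent $\Sigma$-trees while the glued tree is not. There are $m$-defects for all $m$ iff, for all $m$, there are such trees without marks at depth less than $m$. Now apply Lemmas 2 and 4. ∎

**Proof of Lemma 6.** We show that a $\Sigma$-tree is consistent iff its nodes can be given types $\lambda(w)\in\mathsf{Tp}$ that agree with their concept names and satisfy the following. For every $(\geq n\ r.C)\in\mathsf{cl}$ with $r\in R$, this concept is in $\lambda(w)$ iff at least $n$ of the $r$-neighbours of $w$ have $C$ in their type.

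Given $\lambda$, attach to each $w$ the subtrees entered by roles outside $R$ in a tree-shaped model of $\mathcal O$ with root type $\lambda(w)$. This yields a model of $\mathcal O$.

Conversely, let the tree be consistent. The construction in Claim A applies to it for every $m$. Every finite set of nodes lies in a cut cone, so the conditions can be met on any finite set. By König's lemma, they can be met everywhere.

An automaton guesses $\lambda$ and scans the children of each node with one counter, capped at $N$, for each number restriction. It has exponentially many states. ∎

### Proofs for Section 4.2

**Proof of Lemma 7.** (2) If a $\Sigma$-tree has no dead node, then $\bigcap_nS^\circ_n$ is everywhere non-empty. By finiteness of the degree it satisfies (a), (b) and (c°), and hence (c). So the tree is consistent by Lemma 1. A tree without alien nodes is consistent because $\mathcal C$ is a model of $\mathcal O$.

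Conversely, a consistent $\Sigma$-tree is bisimilar to a typed tree. As inverse roles are present, every node of the former has a bisimilar node in the latter. So it cannot have both a dead and an alien node.

(1) Being dead and being alien are witnessed at finite depth. Hence a single concept expresses that a dead point is connected to an alien one by some fixed $\Sigma$-path. By the finite model property, there is a finite model $J$ of $\mathcal O$ with a $\Sigma$-connected component $I$ that contains a point $d$ with $S^\circ_n(d)=\emptyset$ and an alien point $a$.

The component $I$ has an edge. Otherwise, the type of $d$ would belong to every $S_i^\circ(d)$.

Let $t$ be the type of $a$. The point $t$ of $\mathcal C$ is not bisimilar to any point of $I$. If it were, then by connectedness $a$ would be bisimilar to a point of $\mathcal C$. Choose any $k\geq n$ so large that $t$ is $\equiv_k$ to no point of $I$. We construct an inconsistent model of $\mathcal O_k$. Call a point *foreign* if it is $\equiv_k$ to no point of $I$.

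*Step 1.* Unravel $J$ from $a$ and $\mathcal C$ from $t$ into tree-shaped models of $\mathcal O$. Both $a$ and $t$ have a neighbour. By going back and forth, we find in each unravelling a copy of the root that is $\Sigma$-connected to the root and has distance greater than $k$ from it. Identify these two copies. They have the same type, so the result is a model of $\mathcal O$. It has a locally finite $\Sigma$-component $I'$ containing both a point $z\equiv_ka$ and a foreign point.

*Step 2.* Unravel $I$ from $d$ into a $\Sigma$-tree $Y_0$, and pick a copy $v$ of $a$ at distance greater than $n$ from the root. Obtain $Y$ from $Y_0$ and $I'$ by identifying $v$ with $z$. Since $v\equiv_kz$, induction on role depth shows that no point changes its $\equiv_k$-class. Hence $Y$ is a model of $\mathcal O_k$.

*Step 3.* Let $\delta(u)$ be the distance in $Y$ from $u$ to the nearest foreign point. Bisimilar points have the same $\delta$-value. No point of $Y_0$ is foreign, so on $Y_0$ we have $\delta(u)=\operatorname{dist}(u,v)+\delta(v)$. Thus every $u\in Y_0\setminus\{v\}$ has exactly one neighbour with smaller $\delta$-value.

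Let $e\neq e'$ be bisimilar neighbours of such a $u$. Then $\delta(e)=\delta(e')=\delta(u)+1$, and $u$ is the only neighbour of either with value $\delta(u)$. If $e'$ is an $r$-neighbour of $u$, then $e$ has an $r^-$-neighbour bisimilar to $u$, which must be $u$. So $e$ is an $r$-neighbour of $u$ as well.

Consequently, a witness $e$ for (c) at $u$ is an $r$-neighbour for all $r\in\Gamma(\rho)$. The label $r_0$ of the edge from $u$ to $e$ then satisfies $\Gamma(\rho)\subseteq\Gamma(r_0)$. Hence $S$ satisfies (c°) at $u$.

By induction on $i$, we obtain $S(u)\subseteq S^\circ_i(u)$ for all $u$ within distance $n-i$ of the root of $Y_0$. The root is $\equiv_nd$, so its set $S$ is empty. By Lemma 1, $Y$ is not consistent. ∎

### Proofs for Section 4.3

**Proof of Lemma 8.** For a point $d$ in a model of $\mathcal O$, let $d_0\in\mathcal D_0$ be the class of its type. Let $d_{n+1}$ have the concept names of $d$, and have $e_n$ as an $r$-child for every $r$-neighbour $e$ of $d$. By induction, $d_n\equiv_nd$, the type of $d$ lies in $S(d_n)$, and $d_n\in\mathcal D_n$.

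An extension as in $(*_k)$ is a model of $\mathcal O_k$. If $\mathcal O_k$ is a uniform interpolant, then this extension is consistent, and so belongs to $\mathcal D$.

Conversely, assume $(*_k)$ and let $I$ be a model of $\mathcal O_k$. We show that every point $d$ of $I$ is $\equiv_n$ to a member of $\mathcal D$, for all $n\geq k$. For $n=k$, this follows from the first statement. For the induction step, replace the neighbours of $d$ by finitely many $\equiv_n$-equivalent members of $\mathcal D$. This gives an extension $y\equiv_{n+1}d$, which lies in $\mathcal D$ by $(*_k)$. Hence $I$ is consistent. ∎

**Proof of Lemma 9.** By Lemmas 1 and 8, a class $c\in\mathcal D_0$ is not isolated iff, for every $m$, some typed tree has a root that is $\equiv_m$ but not bisimilar to $c$.

Consider the marked typed trees whose root is not bisimilar to $c$, but in which Duplicator wins the bisimulation game against $c$ if the game stops at marked nodes. This class is recognisable. By Lemma 2, isolation of $c$ is decidable in double exponential time, and holds at a doubly exponential level if it holds at all. In particular, we can compute $\mathcal B$.

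If all children of $c\in\mathcal D$ are isolated at $k$, then $c$ is isolated at $k+1$. Hence all members of $\mathcal E$ are isolated. It also follows that an extension over $\mathcal E$ lying in $\mathcal D_0$ lies in $\mathcal B$, which gives the last statement.

Write $T\to T'$ if some member of $\mathcal E\setminus\mathcal B$ with value $T$ has a child in $\mathcal E\setminus\mathcal B$ with value $T'$. We claim that $T$ is abundant iff arbitrarily long $\to$-paths start at $T$.

A member of $\mathcal E$ of height $j\geq1$ gives a path of length $j-1$ from its value. Each $\mathcal D_j$ is finite, so abundance implies long paths. Conversely, let $c$ and its child $e$ witness $T\to T'$, and let $e'\in\mathcal E\setminus\mathcal B$ have value $T'$ and height $j$. If $e'$ is a child of $c$, then $c$ has height greater than $j$. Otherwise, replacing $e$ by $e'$ gives a member of $\mathcal E$ with value $T$ and height greater than $j$. By induction, long paths give unbounded heights. This proves the claim.

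The claim shows that $\mathcal K$ is closed under children. It also shows that constants have height at most $2^{|\mathsf{Tp}|}$, since a longer path contains a cycle. Finiteness and the bound on $k_0$ follow. ∎

**Proof of Lemma 10.** Assume $(*_k)$. We prove the following by induction on $n$.

> For every $c\in\mathcal D\setminus\mathcal K$, there are $x\in\mathcal D$ with $S(c)\subseteq S(x)$ and infinitely many $y\in\mathcal D$ with $y\equiv_kx$ and $S(y)\subseteq G_n(c)$.

Since $S(y)\neq\emptyset$, this implies $G(c)\neq\emptyset$.

*Base case.* If $c\in\mathcal E$, then its value is abundant. Infinitely many classes with this value lie in a single $\equiv_k$-class, and we take one of them as $x$.

If $c\notin\mathcal E$, then $c$ has a non-isolated descendant. Non-isolation passes from a child $e$ to its parent. Indeed, for $\ell\geq k$ there are infinitely many $e'\equiv_\ell e$ in $\mathcal D$. Replacing $e$ by one that is not already a child gives a different extension that is $\equiv_{\ell+1}$ to the parent. It lies in $\mathcal D$ by $(*_k)$. So $c$ is not isolated. We take $x=c$, and use Lemma 1(2) to find the classes $y$.

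*Induction step.* Let $c=\langle a,g\rangle$. If all its children are constants, then $G_{n+1}(c)=S(c)$ and the base case applies. Otherwise, the induction hypothesis gives a class $x_e$ and an infinite family $\mathcal Y_e$ for every non-constant child $e$.

Obtain $x$ from $c$ by replacing each such $e$ by $x_e$, uniting role sets if children come to coincide. By (F1), $S(c)\subseteq S(x)$, and so $x\in\mathcal D$.

Obtain $y$ from $c$ by replacing each such $e$ by children $y_{e,r}\in\mathcal Y_e$ with role set $\Gamma(r)$, one for each $r\in g(e)$. We choose all these children non-constant and pairwise distinct, which can be done in infinitely many ways. Then $y\equiv_{k+1}x$, so $y\in\mathcal D$ by $(*_k)$. Finally, $S(y_{e,r})\subseteq G_n(e)$ and (F1) give $S(y)\subseteq G_{n+1}(c)$. ∎

**Proof of Lemma 11.** Since $\emptyset\notin V$, an extension $y$ over $\mathcal D$ belongs to $\mathcal D$ iff $G(y)\neq\emptyset$.

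We first show that every pair in $P_m$ has the form $(G(x),G(y))$, where $x,y\in\mathcal D\setminus\mathcal K$ and, if $m\geq1$, $x\equiv_{m-1}y$. This is clear for $P_0$ and for the pairs $(T,T)$.

Given a step over $P_m$, choose such classes $x_w$ and $y_w$ for each $w=(U_1,U_2,r)\in W$. Let $x$ have concept names $a$, the constant children given by $g$, and the children $x_w$ with role sets $\Gamma(r)$, united where they coincide. Define $y$ in the same way from the $y_w$. Then $x\equiv_my$. By (F2), the result of the step is $(G(x),G(y))$. If $W$ and both components are non-empty, then $x,y\in\mathcal D\setminus\mathcal K$. This completes the induction.

In particular $P_1\subseteq P_0$, so the sequence decreases. A step over $P$ is a step over every $P_m$. If its result is $(T,\emptyset)$ with $T\neq\emptyset$, then the same construction refutes $(*_m)$ for every $m$. So there is no uniform interpolant.

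Conversely, we show that $(G(x),G(y))\in P_m$ whenever $x,y\in\mathcal D\setminus\mathcal K$ and $x\equiv_{k_0+m}y$. The case $m=0$ is clear.

Let $x$ and $y$ be any extensions over $\mathcal D$ with $x\equiv_{k_0+m+1}y$. Constants are isolated at $k_0$, so $x$ and $y$ have the same constant children, with the same role sets. Let $W$ contain $(G(e),G(e'),r)$ whenever $e$ and $e'$ are non-constant $r$-children of $x$ and $y$, respectively, with $e\equiv_{k_0+m}e'$. By the induction hypothesis, this defines a step over $P_m$. Every non-constant $r$-child of either class is matched, so the result is $(G(x),G(y))$. If $W=\emptyset$, then $x=y$. This completes the induction.

Finally, suppose that $(*_k)$ fails for $k=k_0+|V|^2+1$, with witnesses $x\in\mathcal D$ and $y\notin\mathcal D$. The preceding paragraph gives a step over $P$ with result $(G(x),\emptyset)$, where $G(x)\neq\emptyset$. ∎

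**Proof of Lemma 12.** The *summary* of a set $Z$ of pairs $(T,\Delta)$ has two components. The first lists the types violating the first condition in the definition of $f$. The second lists the pairs $(t,\exists\rho.C)$ for which $Z$ provides a witness in the second condition.

There are doubly exponentially many summaries. The summary of $Z$ and the set $a$ determine $f(a,Z)$, and the summary of a union is the componentwise union of the summaries. Suppose that $Z$ is assembled by choosing one option for each item of a list. Then we can compute all attainable summaries by *scanning* the list once, keeping the summaries attainable so far. In the same way we can keep pairs of summaries, or up to a prescribed number of different choices for each summary.

*Representatives.* We compute $\mathcal B$ as in Lemma 9, and $S$ on $\mathcal D_0$ by Lemma 1. Let $b=2^{|R|}$. We maintain a set $\mathcal R$ with $\mathcal B\subseteq\mathcal R\subseteq\mathcal E$, stored as a graph, starting from $\mathcal B$. A value is *full* if $b$ members of $\mathcal R\setminus\mathcal B$ have it.

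As long as some extension over $\mathcal R$ lies outside $\mathcal R$ and has a non-empty value that is not full, we add it. Such an extension is found by scanning $\mathcal R$ while keeping up to $|\mathcal R|+1$ maps per summary. There are at most $b\cdot2^{|\mathsf{Tp}|}$ additions.

We claim that, at the end, every $c\in\mathcal E$ lies in $\mathcal R$ or has a full value. The proof is by induction on height. Let $c=\langle a,g\rangle\notin\mathcal B$. For each full value $T$, the children of $c$ outside $\mathcal B$ with value $T$ use fewer than $b$ different role sets. Replace these children by distinct members of $\mathcal R\setminus\mathcal B$ with value $T$, one for each role set used. By the induction hypothesis, this gives an extension over $\mathcal R$. It has the same set $Z(g)$.

If there was nothing to replace, then $c$ is an extension over $\mathcal R$, and the claim holds by termination. Otherwise, there are at least $b$ ways to do the replacement. They give $b$ distinct extensions outside $\mathcal B$, all with value $S(c)$. By termination, this value is full. The claim follows.

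The replacement applies to every extension over $\mathcal E$. It preserves $Z(g)$ and the values of the children outside $\mathcal B$, and it never moves an extension into $\mathcal B$. Scanning $\mathcal R$ therefore gives the relation $\to$, and hence the abundant values and the set $\mathcal K_0=\mathcal R\cap\mathcal K$. Moreover, every map $g$ on constants can be replaced by a map on $\mathcal K_0$ with the same $Z(g)$.

*Computing $V$.* We compute $G$ on $\mathcal D_0$ by iteration. Let $L$ be the least set of pairs that satisfies the following.

- It contains $(S(c),G(c))$ for all $c\in\mathcal D_0\setminus\mathcal B$.
- It contains $(T,T)$ whenever $T$ is abundant and is the value of an extension over $\mathcal K_0$ outside $\mathcal B$.
- Let $g$ be a map on $\mathcal K_0$, and let $W$ be a non-empty set of triples $(U,U',\Delta)$ with $(U,U')\in L$ and $\Delta$ a role set. Then, for every $a$, the set $L$ contains
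$$\Big(f\big(a,Z(g)\cup\{(U,\Delta)\mid(U,U',\Delta)\in W\}\big),\ \ f\big(a,Z(g)\cup\{(U',\Gamma(r))\mid(U,U',\Delta)\in W,\ r\in\Delta\}\big)\Big),$$
provided that the first component is non-empty.

By induction on height, $(S(c),G(c))\in L$ for all $c\in\mathcal D\setminus\mathcal K$.

Conversely, every $(T,T')\in L$ has some $c\in\mathcal D\setminus\mathcal K$ with $T\subseteq S(c)$ and $G(c)=T'$. This is immediate for the first two clauses. For the third, choose such classes as children, uniting role sets where they coincide. By (F1), this can only enlarge the first component, and it leaves the second unchanged.

So $V$ is the second projection of $L$. Each round in the computation of $L$ and of the $P_m$, as well as the final test, is a scan of a doubly exponential list. There are doubly exponentially many rounds. ∎

### Proofs for Section 4.4

**Proof of Lemma 13.** Alternating exponential space equals 2ExpTime [5]. Fix an alternating machine $M$ for a complete problem and an input. We may assume that all computations halt and that every non-halting configuration has two successors. Configurations are words of length $2^n$, with $n$ polynomial, whose first and last symbols are fixed end markers. Each other symbol of the $i$-th successor, for $i\in\{0,1\}$, is a function $\tau_i$ of the three symbols around its position.

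We first define a polynomial-size $\mathcal{ALC}$ ontology $\mathcal O'$ with one role name $r$. It contains $\mathsf{Start}\sqsubseteq A$ and $A\sqsubseteq\forall r.(A\sqcap\lnot\mathsf{Start})$, and imposes the following on instances of $A$.

- They carry an $n$-bit address, which is $0$ at $\mathsf{Start}$ and is incremented modulo $2^n$ along $r$. A *block* is an $r$-path from address $0$ to address $2^n-1$.
- They carry exactly one symbol, with the end markers at the first and last address. They also carry a choice bit that is constant within blocks.
- Blocks beginning at $\mathsf{Start}$ spell the initial configuration.
- Points whose address is not the last have an $r$-successor, and the machine state seen in a block is passed on to its last point.
- That last point has an $r$-successor if the state is existential, has $r$-successors with both choice bits if it is universal, and has no $r$-successor if it is accepting. A rejecting state is forbidden.

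For $\mathcal{ALCQI}$, we add $\top\sqsubseteq\lnot(\geq2\ r^-.\top)$.

A *fault* is an $r$-path on which three consecutive points of one block carry symbols $\alpha,\beta,\gamma$, while the point $2^n$ steps after the middle one has choice bit $i$ and a symbol different from $\tau_i(\alpha,\beta,\gamma)$.

Let $\mathcal O$ extend $\mathcal O'$ by $\mathsf{Start}\sqsubseteq F\sqcup H$ and $H\sqsubseteq\exists s.H$, and by CIs that search for a fault. An instance of $F$ either has an $r$-successor in $F$, or begins a check. The check records three symbols, counts the steps along a single $r$-path, and asserts the mismatch. These CIs use fresh concept names and only existential restrictions. They hold at all points without fresh names, and can be satisfied along a fault by labelling that path alone. Let $\Sigma$ consist of $s$ and the symbols of $\mathcal O'$.

*Suppose that $M$ rejects.* In every model of $\mathcal O'$, a fault begins at every instance of $\mathsf{Start}$. Otherwise, we could follow blocks spelling non-accepting configurations until we reach a rejecting state.

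We can choose these faults to be pairwise disjoint. In $\mathcal{ALCQI}$, this follows from the additional CI and the fact that no $r$-path from $\mathsf{Start}$ meets $\mathsf{Start}$ again. In the other DLs, we first unravel the model so that all $r$-successors of a point are represented among its children, and choose faults that lead downwards. The unravelling preserves the truth of $\mathcal L(\Sigma)$ concepts. Labelling the faults gives a model of $\mathcal O$. So $\mathcal O'$ is a uniform interpolant.

*Suppose that $M$ accepts.* Take the finite, fault-free tree that encodes an accepting computation. Let $I_k$ be obtained by attaching to its root an $s$-path of $2k+1$ unlabelled points.

With an infinite $s$-path instead, the tree expands to a model of $\mathcal O$. So does an unlabelled finite $s$-path on its own. Every ball of radius $k$ in $I_k$ occurs in one of these two interpretations, so $I_k$ is a model of $\mathcal O_k$.

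However, an $\mathcal{ALC}(\Sigma)$ concept $D$ describes the root of the finite tree $I_k$ up to forward bisimilarity. An instance of $D$ satisfies $\mathsf{Start}$, but has no fault, no infinite $r$-path and no infinite $s$-path. Hence $\mathcal O\models D\sqsubseteq\bot$, and $I_k$ is not consistent. As $k$ is arbitrary, there is no uniform interpolant.

Thus a uniform interpolant exists iff $M$ rejects. Since 2ExpTime is closed under complement, the lemma follows. ∎
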